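\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Per}{\mathrm{Per}_s}
\newcommand{\la}[1]{\langle #1\rangle}

\begin{document}

\title[Boundary rigidity without a graphical structure]{Boundary rigidity of nonlocal minimal surfaces\\ without a graphical structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary minimizers of the $s$-perimeter, for every $s\in(0,1)$, at the points where the exterior datum meets the boundary of the domain. In $\R^3$ we show that a minimizer is either empty or full near such a point, or it attains the tangent plane of the datum with a H\"older rate. Results of this type were known for graphs. The domain and the datum may be curved, and they are required to meet at an angle in an explicit range, which contains $[\pi/3,2\pi/3]$ for every $s$ and exhausts $(0,\pi)$ as $s\nearrow1$.

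The main step is a Bernstein theorem in a half-space of $\R^3$, according to which the graphical structure is forced by minimality. In $\R^N$ the same alternative holds outside a set of dimension at most $N-4$, and outside a set of dimension at most $N-3$ if the angle is unrestricted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boundary behavior of nonlocal minimal surfaces}

By a theorem of Hardt and Simon~\cite{HS}, an area minimizing hypersurface is regular near its smooth boundary. The minimizers of the fractional perimeter, introduced in~\cite{CRS}, behave differently: they can stick to the boundary of the domain instead of meeting their exterior datum~\cite{DSV17}. Where this boundary simply acts as an obstacle, regularity was proved in~\cite{CDS}. The delicate points are those of the \emph{edge}, along which the boundary of the datum meets the boundary of the domain.

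Dipierro, Savin and Valdinoci discovered a rigid alternative at the edge: a nonlocal minimal \emph{graph} either jumps, or is tangent to its datum. They proved this in the plane in~\cite{DSVa}. For a flat boundary and zero datum, they proved it in $\R^3$ in~\cite[Theorem~1.4]{DSVb} and recently in every dimension in~\cite[Theorem~1.2]{DSV26}.

These proofs apply maximum principles to the slope of the graph, that is, to quotients whose denominator is the vertical component of the normal. For a general minimizer this component may change sign. The classical argument of~\cite{HS}, which rotates a half-plane about the edge, is not available either: a wedge has nonzero nonlocal mean curvature, and its sign is the wrong one for a comparison.

In this paper we prove the alternative for minimizers with \emph{no graphical structure}. Nothing is assumed on the shape of the domain, or on the datum away from the point under consideration.

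\subsection{Boundary rigidity of general minimizers}

Let $s\in(0,1)$, $N=n+1\ge2$ and $K(Z):=|Z|^{-N-s}$. For a bounded open set $U\subset\R^N$, let
$$\Per(E;U):=\iint_{\R^{2N}\setminus(U^c\times U^c)}\chi_E(X)\,\chi_{E^c}(Y)\,K(X-Y)\,dX\,dY.$$
The set $E$ is \emph{$s$-minimal in $U$} if $\Per(E;U)$ is finite and does not exceed $\Per(F;U)$ whenever $F\setminus U=E\setminus U$.

We consider an open ball $B$ and open sets $\Omega$ and $G$ whose boundaries are of class $C^2$ and meet transversally in $B$. We assume that
\begin{equation}\label{set}
E\text{ is $s$-minimal in }\Omega\cap B\qquad\text{and}\qquad E=G\text{ in }B\setminus\Omega.
\end{equation}
The edge is $\Gamma:=\partial\Omega\cap\partial G\cap B$. At a point of $\Gamma$ we denote by $\nu$ the outer normal of $G$, and by $\theta\in(0,\pi)$ the angle between $\nu$ and the inner normal of $\Omega$. Our condition on the angle is
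\begin{equation}\label{ang}
\sin\theta\ge\min\left\{\frac{\sqrt3}{2},\ \frac94\,(1-s)\right\}.
\end{equation}
It holds for all $s$ if $\theta\in[\pi/3,2\pi/3]$. The setting of \cite[Theorem~1.4]{DSVb} and \cite[Theorem~1.2]{DSV26} corresponds to $\theta=\pi/2$.

\begin{theorem}\label{MAIN}
Let $N=3$ and $s\in(0,1)$. Assume \eqref{set}, and let $X_0\in\Gamma$ satisfy \eqref{ang}. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $E\cap\Omega\cap B_r(X_0)=\varnothing$ for some $r>0$;
\item[(ii)] $\Omega\cap B_r(X_0)\subseteq E$ for some $r>0$;
\item[(iii)] for every $\alpha\in\left(0,\frac{1+s}2\right)$ there is $C>0$ such that, near $X_0$,
$$\big\{(X-X_0)\cdot\nu<-C|X-X_0|^{1+\alpha}\big\}\subseteq E\subseteq\big\{(X-X_0)\cdot\nu<C|X-X_0|^{1+\alpha}\big\}.$$
\end{itemize}
\end{theorem}

Thus, if $X_0$ is a limit of points of $(\partial E)\cap\Omega$, then $\partial E$ is differentiable at $X_0$ and has the same tangent plane as the datum. As observed in~\cite{DSVb}, one cannot expect the normal to be continuous at such a point, because sticking points may accumulate there. The constant $C$ depends on $E$ and $X_0$. We do not obtain the endpoint $\alpha=\frac{1+s}2$, which is known for graphs with flat data.

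Theorem~\ref{MAIN} rests on a classification result for the blow-up problem. Set
$$H:=\{x_n>0\},\qquad \nu:=\cos\theta\,e_n+\sin\theta\,e_{n+1},\qquad P:=\{X\cdot\nu<0\},$$
and consider the two wedges $W_-:=P\setminus H$ and $W_+:=P\cup H$. We denote by $\M_N(\theta)$ the family of sets that agree with $P$ outside $H$ and are $s$-minimal in $H\cap B_R$ for every $R>0$.

\begin{theorem}\label{BERN}
Assume \eqref{ang} and let $E\in\M_3(\theta)$. Then $E=\R\times E'$, where $E'\in\M_2(\theta)$ is the subgraph of a function with values in $[-\infty,+\infty]$. Moreover, either $E=P$, or $E$ agrees with $W_-$ or with $W_+$ in a neighborhood of the edge. In particular, $\M_3(\theta)$ contains no cones other than $P$, $W_-$ and $W_+$.
\end{theorem}

For $\theta=\pi/2$, this removes both the graphical structure and the homogeneity from \cite[Theorem~1.5]{DSVb}. The proof does not need the flatness of interior minimal cones in $\R^3$, which is established in \cite{CV} for $s$ near $1$ and in \cite{Ts} for $s$ near $0$.

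In higher dimension, where $\Gamma$ has dimension $N-2$, we obtain partial regularity.

\begin{theorem}\label{PART}
Let $N\ge3$ and $s\in(0,1)$, and assume \eqref{set}. Let $\mathcal S$ be the set of points of $\Gamma$ at which none of (i), (ii), (iii) holds. Then $\mathcal S$ is closed in $\Gamma$ and has Hausdorff dimension at most $N-3$. If $N\ge4$, the points of $\mathcal S$ that satisfy \eqref{ang} form a set of Hausdorff dimension at most $N-4$.
\end{theorem}

To prove Theorem~\ref{BERN}, we test stability with a variation that moves only the overhanging part of the surface, where the normal points downwards. This variation is admissible, since the datum has no overhangs. It gains energy through the interaction of the overhang with the exterior half-plane, and it loses energy because of a cutoff. Along a vertical line the sheets of the surface have alternating orientations. We use this to bound the loss by that of \emph{one sheet per line}, however complicated the surface is. In $\R^3$ the cutoff can decay as slowly as $|X|^{-(1-s)/2}$, and then the gain exceeds the loss. We perform the computation on a smooth approximation of the minimizer, so no a priori regularity near the edge is needed.

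The use of translations with a cutoff comes from Savin and Valdinoci~\cite{SV}. The interaction between the positive and negative parts of $\partial_\omega\chi_E$, and the counting of crossings along lines, were used in the interior by Cinti, Serra and Valdinoci~\cite{CSV}. Cutoffs of Hardy type appear in \cite{CCS,Ts}. The approximating functional is a standard mean field free energy, of the type studied in~\cite{AB}. The new points are the one-sided inequality up to the boundary and the bound by one sheet per line.

Our results leave two natural questions unanswered.

\begin{open}[The remaining angles]{\rm
Does Theorem~\ref{BERN} hold for every $\theta\in(0,\pi)$? We expect so. Condition \eqref{ang} is used only to compare the two explicit constants in Lemma~\ref{NUM}, but our method does need a restriction of this kind, since the gain is proportional to $\sin\theta$.
}\end{open}

\begin{open}[Higher dimensions]{\rm
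Can $\mathcal S$ be nonempty for some $N\ge4$? By the proof of Theorem~\ref{PART}, this would require a cone in some $\M_N(\theta)$ other than $P$ and $W_\pm$.
}\end{open}

\subsection{Organization of the paper}
Section~\ref{S2} collects the tools for the blow-up analysis. Theorem~\ref{BERN} is proved in Section~\ref{S3}. In Section~\ref{S4} we study the points that admit a trivial blow-up, and in Section~\ref{S5} we prove Theorems~\ref{MAIN} and~\ref{PART}. Appendix~\ref{APP} contains the estimate of an explicit integral.

\section{Blow-up analysis at the edge}\label{S2}

Sets are identified up to null sets, $\overline E$ is the support of $\chi_E$, and $\partial E=\overline E\cap\overline{E^c}$. Convergence of sets is meant in $L^1_{\rm loc}$.

Assume \eqref{set}. Near any point of $V:=B\setminus\overline{G\setminus\Omega}$ the set $E$ is contained in $\Omega$, so its energy cannot be lowered by removing a subset. Hence \cite[Theorems~4.1 and~5.1]{CRS} give the following two facts.
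\begin{itemize}
\item[(F1)] If $X\in\overline E$ and $B_r(X)\subseteq V$, then $|E\cap B_r(X)|\ge cr^N$.
\item[(F2)] Suppose that $E$ has an exterior tangent ball at $X\in V\cap\partial E$. Let $\Pi$ be the half-space tangent to this ball at $X$ and disjoint from it. Then
$$\int_{\R^N}(\chi_E-\chi_\Pi)(Y)\,K(X-Y)\,dY\ge0.$$
\end{itemize}
The same holds with $E^c$, $G^c$ in place of $E$, $G$. We also use the following facts.
\begin{itemize}
\item[(F3)] If $E$ has an interior or exterior tangent ball at a point of $(\partial E)\cap\Omega\cap B$, then near this point $\partial E$ is smooth and has zero nonlocal mean curvature (see \cite[Theorem~B.7]{BLV}).
\item[(F4)] For $E\in\M_N(\theta)$, the rescaled extension energy $\Phi_E(r)$ of \cite[Section~8]{CRS}, centered at a point of the edge, is bounded and nondecreasing. It is constant if and only if $E$ is a cone. Every blow-up of $E$ at this point is a cone of energy $\Phi_E(0^+)$, and every blow-down is a cone of energy $\Phi_E(+\infty)$.
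\end{itemize}
The proof of (F4) is that of \cite[Sections~8 and~9]{CRS}. Indeed, the competitors used for the monotonicity are obtained by moving points along rays from the center, and this preserves $H$ and $P\setminus H$. See also \cite[Lemma~2.2]{DSVa}.

We say that $(\Omega_k,G_k,E_k)$ is a \emph{flattening sequence} if \eqref{set} holds in balls $B_{R_k}$ with $R_k\to\infty$, if $0\in\partial\Omega_k\cap\partial G_k$, and if $\Omega_k\to H$ and $G_k\to P$ locally in the $C^2$ sense. Dilating by factors $1/r_k\ge1$ preserves this property. After a rigid motion, the rescalings of \eqref{set} at a point of $\Gamma$ form a flattening sequence. Their limits are the \emph{blow-ups} of $E$ at that point.

\begin{lemma}\label{COMP}
Every flattening sequence has a subsequence along which $E_k\to E\in\M_N(\theta)$.
\end{lemma}

\begin{proof}
Fix $R$ and let $U_k:=\Omega_k\cap B_R$ and $U:=H\cap B_R$. Since $|U_k\triangle(U_k+Z)|\le C\min\{|Z|,1\}$, the functions $\chi_{U_k}(X)\chi_{U_k^c}(Y)K(X-Y)$ converge in $L^1(\R^{2N})$. Comparison with $E_k\setminus U_k$ gives $\Per(E_k;U_k)\le C$. Hence a subsequence converges to a set $E$ that agrees with $P$ outside $H$, and $\Per(E;U)\le\liminf\Per(E_k;U_k)$.

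Let $F$ be a competitor for $E$ in $U$ with finite energy, and let $F_k:=(F\cap U_k)\cup(E_k\setminus U_k)$. The interactions of $F_k$ inside $U_k$ are dominated by those of $F$ inside $B_R$. The interactions across $\partial U_k$ are dominated by the functions above. Thus $\Per(F_k;U_k)\to\Per(F;U)$, and the minimality of $E_k$ passes to the limit. The choice $F=E$ shows that the energies converge too.
\end{proof}

The next result is a version of \cite[Lemma~3.4]{DSVb} for curved domains and general sets.

\begin{lemma}\label{WEDGE}
If $E_k\to W_-$ along a flattening sequence, then $E_k\cap\Omega_k\cap B_1=\varnothing$ for large $k$. If $E_k\to W_+$, then $\Omega_k\cap B_1\subseteq E_k$ for large $k$.
\end{lemma}

\begin{proof}
It suffices to treat $W_-$. Let $d_k$ be the signed distance from $\partial\Omega_k$, positive in $\Omega_k$. By (F1), $d_k\le o(1)$ on $\overline{E_k}\cap\overline{B_3}$.

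Suppose that $E_k$ meets $\Omega_k\cap B_1$ along a subsequence. Then $\varphi_k:=d_k-(|X|-1)_+^2$ has a positive maximum on $\overline{E_k}\cap\overline{B_3}$. It is attained at a point $X_k\in\Omega_k$ with $|X_k|\le1+o(1)$, and we may assume that $X_k\to X_\infty\in\partial H$. The functions $\varphi_k$ are uniformly $C^{1,1}$, and $\nabla\varphi_k(X_k)\to e_n$. So $E_k$ has at $X_k$ an exterior tangent ball of fixed radius, with normal tending to $e_n$.

These balls make the positive part of the integrand in (F2) uniformly integrable. By Fatou's Lemma,
$$\int_{\R^N}(\chi_{W_-}-\chi_{H^c})(Y)\,K(X_\infty-Y)\,dY\ge0.$$
This is false, because $W_-$ is strictly contained in $H^c$.
\end{proof}

In particular, a set of $\M_N(\theta)$ that has $W_\pm$ as a blow-down is equal to $W_\pm$.

\begin{lemma}\label{UNI}
Let $E\in\M_N(\theta)$, with $E\ne W_\pm$, and let $U:=H\cap B_L$. Then $E$ is the only $s$-minimal set in $U$ that agrees with $E$ outside $U$.
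\end{lemma}

\begin{proof}
The set $(\partial E)\cap H$ is unbounded, since otherwise the blow-down of $E$ would be $W_\pm$. Touching it with a small ball and using (F3), we find a smooth point $X\in(\partial E)\cap H\setminus\overline{B_L}$.

Let $F$ be another minimizer. By the submodularity of $\Per$, the sets $E\cap F$ and $E\cup F$ are minimizers as well. They have the same energy as $E$ in all larger half-balls, so they belong to $\M_N(\theta)$. Both have zero nonlocal mean curvature at $X$. Subtracting, we get $\int_{E\triangle F}K(X-Y)\,dY=0$.
\end{proof}

\section{Proof of Theorem~\ref{BERN}}\label{S3}

Most of this section is valid for all $N\ge2$ and $\theta\in(0,\pi)$. Let
$$\mathcal D:=\{\omega\in\R^N:\ |\omega|=1,\ \omega_n=0,\ \omega_{n+1}>0\}.$$
These directions are parallel to $\partial H$ and satisfy $\omega\cdot\nu>0$. A set $E$ is \emph{$\omega$-monotone} if $\partial_\omega\chi_E\le0$ in the sense of distributions. The wedges $W_\pm$ are $\omega$-monotone for all $\omega\in\mathcal D$. So we fix $E\in\M_N(\theta)$ with $E\neq W_\pm$, and we need to study its monotonicity only in $H$.

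\subsection{A smooth approximation}

Let $U:=H\cap B_L$ and $\e\in(0,1]$. Set
$$K_\e(Z):=(|Z|^2+\e^2)^{-\frac{N+s}2},\qquad \Psi(t):=t\log t+(1-t)\log(1-t),$$
with $\Psi(0)=\Psi(1)=0$. For measurable $u:\R^N\to[0,1]$ with $u=\chi_E$ outside $U$, let
$$\mathcal E_\e(u):=\iint_{\R^{2N}\setminus(U^c\times U^c)}u(X)\big(1-u(Y)\big)K_\e(X-Y)\,dX\,dY+\int_U\Psi(u).$$

\begin{lemma}\label{MF}
The functional $\mathcal E_\e$ has a minimizer $u_\e$. In $U$, it agrees with a function that is smooth on $\R^N$ and takes values in $(0,1)$. Moreover,
\begin{gather}
\Psi'(u_\e)=K_\e*(2u_\e-1)\quad\text{in }U,\label{EL}\\
\iint_{U\times U}\phi(X)\phi(Y)K_\e(X-Y)\,dX\,dY\le\frac12\int_U\Psi''(u_\e)\,\phi^2\quad\text{for all }\phi\in L^\infty(U),\label{ST}
\end{gather}
and $u_\e\to\chi_E$ in $L^1(U)$ as $\e\searrow0$.
\end{lemma}

\begin{proof}
The double integral is weakly-$*$ continuous and $\Psi$ is convex, so a minimizer $u$ exists. Let $h:=K_\e*(2u-1)$, which is smooth and bounded. For admissible $\phi$,
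$$\mathcal E_\e(u+\phi)-\mathcal E_\e(u)=\int_U\big[\Psi(u+\phi)-\Psi(u)-h\phi\big]-\iint\phi(X)\phi(Y)K_\e(X-Y).$$
The last term is $O(|\mathrm{supp}\,\phi|^2)$. Taking $\phi$ supported on sets of small measure, we see that $u(X)$ minimizes $t\mapsto\Psi(t)-h(X)t$ for almost every $X\in U$. Hence $u=(1+\exp(-h))^{-1}$ in $U$. This gives \eqref{EL} and the smoothness, and the expansion above gives \eqref{ST}.

Let $u_0$ be a weak-$*$ limit of $u_\e$. For $\e\le\e'$ we have
$$\mathcal E_{\e'}(u_\e)\le\mathcal E_\e(u_\e)\le\mathcal E_\e(\chi_E)\le\Per(E;U).$$
Letting $\e\searrow0$ and then $\e'\searrow0$, we get $\mathcal E_0(u_0)\le\Per(E;U)$. As $Z\to0$,
$$\int_Uu_0(X)(1-u_0(X+Z))\,dX\to\int_Uu_0(1-u_0).$$
Since $K$ is not integrable at the origin, this limit must vanish. Therefore $u_0$ is the characteristic function of a minimizer, and $u_0=\chi_E$ by Lemma~\ref{UNI}. Finally, for functions with values in $[0,1]$, weak convergence to a characteristic function implies strong convergence.
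\end{proof}

\subsection{A one-sided stability inequality}

Fix $\omega\in\mathcal D$ and write $w:=\partial_\omega u_\e=w_+-w_-$ in $U$. The function $w_+$ measures the overhang. The exterior datum enters through
$$\mathcal G_\e(X):=(\omega\cdot\nu)\int_{(\partial P)\setminus H}K_\e(X-Y)\,d\mathcal H^n(Y).$$
We integrate first in the $n-1$ directions of the edge, and then in the distance $t$ of $Y$ from the edge. In the plane orthogonal to the edge, the distance between $X$ and $Y$ is at most $|X|+t$. This gives
\begin{equation}\label{gain}
\mathcal G_\e(X)\ge\frac{g\;\omega\cdot\nu}{(|X|+\e)^{1+s}},\qquad\text{where}\quad g:=\frac1{1+s}\int_{\R^{n-1}}\frac{dz}{(1+|z|^2)^{\frac{N+s}2}},
\end{equation}
with $g=\frac1{1+s}$ if $n=1$.

Let $\eta\ge0$ be Lipschitz and compactly supported in $B_L$, and set
$$\Lambda(X,Y):=\big(\eta(X)-\eta(Y)\big)_+^2.$$
We call a measurable function $m(X,Y)$ \emph{admissible} if
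$$\Lambda(X,Y)K_\e(X-Y)\le m(X,Y)\le\eta^2(X)K_\e(X-Y),$$
if $m(X,\cdot)$ is Lipschitz on the lines parallel to $\omega$, and if $\partial_\omega m(X,\cdot)$ is integrable, uniformly in $X$. Derivatives of $m$ are always taken in $Y$. We put
$$q:=\eta^2(X)K_\e(X-Y)-m\ge0,\qquad \mathcal C_m(X):=-\int_Hu_\e(Y)\,\partial_\omega m(X,Y)\,dY.$$

\begin{lemma}\label{KEY}
For every admissible $m$,
\begin{equation}\label{key}
\int_Uw_+(X)\left[\eta^2(X)\,\mathcal G_\e(X)+\int_Uq(X,Y)\,w_-(Y)\,dY\right]dX\le\int_Uw_+\,\mathcal C_m.
\end{equation}
\end{lemma}

\begin{proof}
We differentiate \eqref{EL}. Outside $H$ we have $u_\e=\chi_P$, and there we use the Divergence Theorem, noting that $\omega$ is tangent to $\partial H$. For $X\in U$ we obtain
$$\tfrac12\Psi''(u_\e)\,w(X)=-\mathcal G_\e(X)-\int_Hu_\e(Y)\,\partial_{\omega,Y}\big[K_\e(X-Y)\big]\,dY.$$
We multiply by $\eta^2(X)$ and write $\eta^2K_\e=m+q$. Since $q(X,Y)=0$ when $\eta(Y)=0$, the term containing $q$ can be integrated by parts in $U$. Thus
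$$\tfrac12\Psi''(u_\e)\,\eta^2w=-\eta^2\mathcal G_\e+\mathcal C_m+\int_Uq(\cdot,Y)\,w(Y)\,dY.$$
Using \eqref{ST} with $\phi:=\eta w_+$, we find
$$\iint\eta(X)\eta(Y)K_\e\,w_+(X)w_+(Y)\le\int_Uw_+\big(\mathcal C_m-\eta^2\mathcal G_\e\big)+\iint q\,w_+(X)w(Y).$$
We have $2\eta(X)\eta(Y)=\eta^2(X)+\eta^2(Y)-\Lambda(X,Y)-\Lambda(Y,X)$. So the left side equals
$$\iint\big(\eta^2(X)-\Lambda\big)K_\e\,w_+(X)w_+(Y)\ge\iint q\,w_+(X)w_+(Y),$$
and \eqref{key} follows.
\end{proof}

\begin{lemma}\label{MASS}
If $R\ge1$ and $L>2R$, then $\int_{H\cap B_R}w_+\le CR^n$, with $C=C(N,s)$.
\end{lemma}

\begin{proof}
Let $a(r):=R^{-n}\int_{H\cap B_r}w_+$, which is finite. For $R\le r<r'\le2R$, take $\eta\in[0,1]$ equal to $1$ on $B_r$, vanishing outside $B_{r'}$, and with Lipschitz constant $(r'-r)^{-1}$. Take $m:=\Lambda K_\e$.

Then $|\mathcal C_m|\le\int|\nabla m|\,dY\le C(r'-r)^{-1-s}$, and $\mathcal C_m=0$ outside $B_{r'}$. On $B_r\times B_r$ we have $q=K_\e\ge cR^{-N-s}$. Integrating $w$ along lines parallel to $\omega$ gives $\int_{H\cap B_r}w_-\ge(a(r)-C)R^n$. Hence \eqref{key} implies
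$$a(r)^2\le C\Big(\frac R{r'-r}\Big)^{1+s}a(r'),\qquad\text{and so}\qquad a(r)\le\frac18\,a(r')+C\Big(\frac R{r'-r}\Big)^{2}.$$
Iterating along $r_j:=(2-2^{-j})R$, we get $a(R)\le C$.
\end{proof}

We now choose the cutoff. Let $\la X:=\max\{1,|X|\}$ and $\gamma>0$. For $R>1$, set
\begin{equation}\label{cut}
\eta_0:=\la X^{-\gamma},\qquad\eta:=(\eta_0-R^{-\gamma})_+,\qquad L:=3R.
\end{equation}
Note that $\Lambda(X,Y)\le(\eta_0(X)-\eta_0(Y))_+^2$.

\begin{lemma}\label{CRIT}
Let $2\gamma>n-1-s$, $\lambda\in(0,1)$ and $\tau\in(0,1]$. Suppose that for every $R>1$, and all $\e$ small enough depending on $R$, there is an admissible $m$ such that
\begin{equation}\label{crit}
\mathcal C_m(X)\le\lambda\,\eta_0^2(X)\,\frac{g\;\omega\cdot\nu}{(|X|+\tau)^{1+s}}\qquad\text{for all }X\in H\cap B_R.
\end{equation}
Then $E$ is $\omega$-monotone.
\end{lemma}

\begin{proof}
For $\e\le\tau$, \eqref{gain}, \eqref{key} and \eqref{crit} give
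$$\int_{H\cap B_R}\frac{\eta^2-\lambda\eta_0^2}{(|X|+\tau)^{1+s}}\,w_+\le0.$$
There are $\delta,c>0$ such that $\eta^2-\lambda\eta_0^2\ge c\,\eta_0^2$ in $B_{\delta R}$ for all large $R$. Applying Lemma~\ref{MASS} in $B_R\setminus B_{\delta R}$, we deduce that
$$\int_{H\cap B_{\delta R}}\frac{\eta_0^2\,w_+}{(|X|+\tau)^{1+s}}\le CR^{n-1-s-2\gamma}.$$
Let $0\le\varphi\in C^\infty_c(H)$. By Lemma~\ref{MF}, for large $R$,
$$-\int_E\partial_\omega\varphi=\lim_{\e\searrow0}\int\varphi\,w\le C_\varphi\,R^{n-1-s-2\gamma}.$$
The right side tends to $0$ as $R\to\infty$.
\end{proof}

\subsection{One sheet per line}

Writing $Y=(y,t)\in\R^n\times\R$, we define
$$I_\gamma:=\sup_{X\in\overline H,\ |X|=1}\ \int_{\{y_n>0\}}\sup_{t\in\R}\frac{(1-|Y|^{-\gamma})_+^2}{|X-Y|^{N+s}}\,dy.$$

\begin{lemma}\label{LINE}
If $I_\gamma<g\sin\theta$ for some $\gamma>0$ with $2\gamma>n-1-s$, then every $E\in\M_N(\theta)$ is $e_{n+1}$-monotone.
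\end{lemma}

\begin{proof}
Take $\omega:=e_{n+1}$, the cutoff in \eqref{cut}, and
$$M(X,y):=\sup_{t\in\R}\Lambda(X,Y)K_\e(X-Y),\qquad m(X,Y):=\min\big\{\eta^2(X)K_\e(X-Y),\,M(X,y)\big\}.$$
This function is admissible. On each vertical line it first increases and then decreases, and it takes values in $[0,M(X,y)]$. Since $0\le u_\e\le1$, we get $-\int_\R u_\e\,\partial_tm\,dt\le M(X,y)$, no matter how often $u_\e$ oscillates. Therefore
$$\mathcal C_m(X)\le\int_{\{y_n>0\}}\sup_{t\in\R}\frac{(\eta_0(X)-\eta_0(Y))_+^2}{|X-Y|^{N+s}}\,dy.$$

The right side is bounded by a constant $C_0$, because $\eta_0$ is bounded and Lipschitz. Also, for all $X\neq0$,
$$(\eta_0(X)-\eta_0(Y))_+\le\eta_0(X)\big(1-(|X|/|Y|)^\gamma\big)_+.$$
By scaling, we conclude that $\mathcal C_m(X)\le\min\{C_0,\,I_\gamma\,\eta_0^2(X)|X|^{-1-s}\}$.

Choose $\lambda<1$ with $I_\gamma<\lambda g\sin\theta$. If $r_0$ is small and $\tau\le r_0$, the first bound gives \eqref{crit} in $B_{r_0}$. If $\tau/r_0$ is small, the second bound gives it outside $B_{r_0}$. Lemma~\ref{CRIT} concludes the proof.
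\end{proof}

The assumption of Lemma~\ref{LINE} is verified in the next result, which is proved in Appendix~\ref{APP}.

\begin{lemma}\label{NUM}
If $N=2$, then $I_\gamma\to0$ as $\gamma\searrow0$. If $N=3$, then there is $\gamma>\frac{1-s}2$ such that
$$I_\gamma<g\,\min\Big\{\frac{\sqrt3}2,\ \frac94(1-s)\Big\}.$$
\end{lemma}

\subsection{From monotonicity to symmetry}

A second choice of $m$ shows that monotonicity is stable under perturbations, in every dimension.

\begin{lemma}\label{GAP}
For every $c_0>0$ there is $\delta_0=\delta_0(N,s,c_0)>0$ with the following property. Let $E\in\M_N(\theta)$ and $\omega,\omega^*\in\mathcal D$, with $\omega\cdot\nu\ge c_0$. Let $E^*$ be an $\omega^*$-monotone set. If
$$|\omega-\omega^*|\le\delta_0\qquad\text{and}\qquad|(E\triangle E^*)\cap B_r|\le\delta_0r^N\quad\text{for all }r\ge1,$$
then $E$ is $\omega$-monotone.
\end{lemma}

\begin{proof}
Take $\gamma:=N$ in \eqref{cut} and $m:=\Lambda K_\e$. Where $\Lambda(X,Y)>0$ we have $|Y|>\la X$, and hence
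$$\sqrt{\Lambda}\le\eta_0(X)\min\Big\{1,\frac{\gamma|X-Y|}{\la X}\Big\},\qquad|\nabla\eta(Y)|\le\frac{\gamma\,\eta_0(X)}{\la X}.$$
It follows that
$$|\nabla m|\le C\,\frac{\eta_0^2(X)}{\la X^{N+1+s}}\;k\Big(\frac{X-Y}{\la X}\Big),\qquad\text{where }k(Z):=\min\{1,|Z|\}\,K(Z)\in L^1(\R^N).$$
Since $m\ge0$ and $E^*$ is $\omega^*$-monotone, $-\int_H\chi_{E^*}\,\partial_{\omega^*}m\le0$. Consequently,
$$\mathcal C_m(X)\le C\,\frac{\eta_0^2(X)}{\la X^{1+s}}\int_{\R^N}\Big[|\omega-\omega^*|+\big(\chi_{E\triangle E^*}+|u_\e-\chi_E|\big)(X-\la XZ)\Big]k(Z)\,dZ.$$
The contribution of the first two terms to the integral tends to $0$ with $\delta_0$, uniformly in $X$. The contribution of the last one tends to $0$ with $\e$, by Lemma~\ref{MF}. Thus \eqref{crit} holds with $\lambda=1/2$ and $\tau=1$, provided that $\delta_0$ is small.
\end{proof}

We call $E\in\M_N(\theta)$ \emph{planar} if $E=\R^{n-1}\times E'$. We note that
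\begin{equation}\label{prod}
\R\times F\in\M_N(\theta)\quad\text{implies}\quad F\in\M_{N-1}(\theta).
\end{equation}
Indeed, replacing $F$ by a competitor $F'$ on $(-T,T)\times\R^{N-1}$ changes the energy by $cT$ times the difference of the energies of $F'$ and $F$, up to an error $O(T^{1-s})$. Compare \cite[Theorem~10.1]{CRS}.

\begin{corollary}\label{PLAN}
If $E\in\M_N(\theta)$ is $e_{n+1}$-monotone, then it is planar.
\end{corollary}

\begin{proof}
The set of $\omega\in\mathcal D$ for which $E$ is $\omega$-monotone is nonempty and closed in $\mathcal D$. It is open by Lemma~\ref{GAP}, used with $E^*=E$. So it is all of $\mathcal D$. Letting $\omega\to\pm e_i$, we get $\partial_i\chi_E=0$ for $i\le n-1$.
\end{proof}

\begin{lemma}\label{2D}
Let $\theta\in(0,\pi)$ and let $E\in\M_N(\theta)$ be planar. Then either $E=P$, or $E$ agrees with $W_-$ or with $W_+$ near the edge.
\end{lemma}

\begin{proof}
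By \eqref{prod} we may take $N=2$. By Lemmata~\ref{LINE} and~\ref{NUM}, all sets in $\M_2(\theta)$ are $e_2$-monotone. Hence a cone in $\M_2(\theta)$ other than $W_\pm$ agrees in $H$ with a half-plane $\{x_2<ax_1\}$. The cone either contains this half-plane or is contained in it, so (F3) forces equality. Thus the cone is $P$.

By (F4), the blow-ups and blow-downs of $E$ are among $P$ and $W_\pm$. If one of them is $W_\pm$, we conclude by Lemma~\ref{WEDGE}. Otherwise $\Phi_E(0^+)=\Phi_E(+\infty)$, so $E$ is a cone and $E=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BERN}]
By \eqref{ang} and Lemmata~\ref{LINE} and~\ref{NUM}, the set $E$ is $e_3$-monotone. The remaining claims follow from Corollary~\ref{PLAN}, \eqref{prod} and Lemma~\ref{2D}.
\end{proof}

\section{Regular points of the edge}\label{S4}

In this section $N\ge2$ and $\theta\in(0,\pi)$ are arbitrary. A point of $\Gamma$ is \emph{regular} if at least one blow-up of $E$ at that point is $P$, $W_-$ or $W_+$. We say that $E$ is \emph{trivial} near a point if (i) or (ii) holds there. A blow-up of a blow-up is again a blow-up. So Lemma~\ref{2D} shows that
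\begin{equation}\label{plreg}
\text{a point with a planar blow-up is regular.}
\end{equation}

\begin{lemma}\label{EPS}
Let $E_k\to P$ along a flattening sequence, and let $\delta>0$. For large $k$, either $E_k$ is trivial near the origin, or $|(E_k\triangle P)\cap B_r|\le\delta r^N$ for all $r\in(0,1]$.
\end{lemma}

\begin{proof}
We may take $\delta\le\delta_0(N,s,\sin\theta)$. Suppose that both alternatives fail along a subsequence. Let $r_k$ be the largest $r\le1$ with $|(E_k\triangle P)\cap B_r|=\delta r^N$. Then $r_k\to0$, and a subsequence of $E_k/r_k$ converges to some $F\in\M_N(\theta)$. This set satisfies
$$|(F\triangle P)\cap B_r|\le\delta r^N\quad\text{for }r\ge1,\qquad\text{with equality at }r=1.$$
By Lemma~\ref{GAP} and Corollary~\ref{PLAN}, $F$ is planar. Since $F\ne P$, its blow-up at the origin is $W_\pm$, by Lemma~\ref{2D}. A diagonal argument gives rescalings of a subsequence of $E_k$ that converge to $W_\pm$. By Lemma~\ref{WEDGE} these sets are trivial near the origin, a contradiction.
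\end{proof}

\begin{corollary}\label{OPEN}
{\rm(a)} If $E_k$ converges to $P$ or $W_\pm$ along a flattening sequence, then the origin is regular for $E_k$ when $k$ is large.

{\rm(b)} At a regular point, either $E$ is trivial, or $P$ is the only blow-up.
\end{corollary}

\begin{proof}
(a) For $W_\pm$ we use Lemma~\ref{WEDGE}. For $P$, consider the second alternative of Lemma~\ref{EPS}, with $\delta$ small. The angles and the tangent half-spaces of the data at the origin converge. So, for large $k$, every blow-up of $E_k$ satisfies the assumptions of Lemma~\ref{GAP}, with $E^*$ the tangent half-space of $G_k$. It is therefore planar, and \eqref{plreg} applies.

(b) If $E$ is not trivial near the point, then $P$ is a blow-up, by Lemma~\ref{WEDGE}. We apply Lemma~\ref{EPS} to the corresponding rescalings, with $\delta$ arbitrarily small.
\end{proof}

It remains to obtain a rate. We linearize as in \cite{CRS,DSVa,DSVb}. The first term $x_n^{(1+s)/2}$ of the linearized solution is excluded there by a barrier. Here it is excluded by the choice of the scales, within a blow-up and Liouville scheme in the spirit of~\cite{Se}.

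\begin{lemma}\label{RATE}
If $P$ is the only blow-up of $E$ at $X_0\in\Gamma$, then (iii) holds at $X_0$.
\end{lemma}

\begin{proof}
Let $\sigma:=\frac{1+s}2$. It suffices to consider $\alpha\in(s,\sigma)$. In this proof we use coordinates $X=(x,t)$ in which $X_0=0$, $P=\{t<0\}$, and the half-plane $(\partial P)\cap H$ is $\{x_n>0,\,t=0\}$. For $y\in\R^n$ we write $K(y):=|y|^{-n-1-s}$.

\emph{Step 1: choice of the scales.} Let
$$h(r):=\frac1r\sup\big\{|t|:\ (x,t)\in\overline{E\triangle P}\cap B_r\big\}\le1,\qquad\bar h(r):=\sup_{(0,r]}h,$$
with $\sup\varnothing=0$. By (F1) for $E$ and $E^c$, we have $h(r)\to0$ as $r\searrow0$. We must show that $h(r)\le Cr^\alpha$.

Suppose not. Then there are $\rho_k\to0$ such that
$$\rho_k^{-\alpha}\,\bar h(\rho_k)\ge\frac12\sup_{r\ge\rho_k}r^{-\alpha}\,\bar h(r)\to\infty.$$
Choose $r_k\le\rho_k$ with $\e_k:=h(r_k)\ge\frac12\bar h(\rho_k)$. Then $\e_k\to0$ and $r_k/\e_k\to0$. The sets $E_k:=E/r_k$ satisfy
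\begin{equation}\label{trap}
|t|\le4\e_k\max\{|X|,|X|^{1+\alpha}\}\qquad\text{on }\overline{E_k\triangle P}.
\end{equation}
Along a subsequence,
\begin{align*}
\frac1{\e_k}\int_{-1}^1(\chi_{E_k}-\chi_P)(\cdot,t)\,dt&\rightharpoonup\bar v\qquad\text{weakly-$*$ on compact sets},\\
\frac1{\e_k}\int_{\{|Y|>1\}}(\chi_{E_k}-\chi_P)\,K(Y)\,dY&\to c_*\in[-\infty,+\infty].
\end{align*}
Let $v^+(x)$ be the largest limit of $t_k/\e_k$ among subsequences of points $(x_k,t_k)\in\overline{E_k}$ tending to $(x,0)$. Let $v^-(x)$ be the smallest such limit for points of $\overline{E_k^c}$. Then $v^+$ is upper semicontinuous, $v^-$ is lower semicontinuous, $v^-\le v^+$ everywhere, and $v^-\le\bar v\le v^+$ almost everywhere. By \eqref{trap},
\begin{equation}\label{grow}
|v^\pm(x)|\le4\max\{|x|,|x|^{1+\alpha}\}.
\end{equation}
The rescaled datum is locally within $O(r_k)=o(\e_k)$ of $P$, so $v^\pm=0$ in $\{x_n<0\}$. By the definition of $\e_k$, either $v^+\ge1$ or $v^-\le-1$ at some point.

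\emph{Step 2: the limit inequality.} Let $\varphi\in C^2$ touch $v^+$ from above at $x$ in $\overline{B_r(x)}$, and suppose that $x_n>0$ or $v^+(x)>0$. Let $\tilde v$ equal $\varphi$ in $B_r(x)$ and $\bar v$ elsewhere. We claim that
\begin{equation}\label{visc}
c_*+\mathrm{p.v.}\!\int_{\R^n}\Big[\big(\tilde v(y)-\varphi(x)\big)K(x-y)-\bar v(y)K(y)\chi_{\{|y|>1\}}\Big]dy\ge0.
\end{equation}
We may assume that the touching is strict. Along a subsequence, $t-\e_k\varphi$ attains its maximum on $\overline{E_k}\cap(\overline{B_r(x)}\times[-1,1])$ at points $X_k=(x_k,t_k)$ with $x_k\to x$ and $t_k/\e_k\to\varphi(x)$. These points lie either in the rescaled domain or above the rescaled datum. Hence (F2) applies and gives
$$\frac1{\e_k}\,\mathrm{p.v.}\!\int_{\R^N}\big(\chi_{E_k}-\chi_{\{t<t_k\}}\big)(Y)\,K(X_k-Y)\,dY\ge0.$$
We split this integral into three parts.
\begin{itemize}
\item In $B_r(x)\times(-1,1)$ we replace $E_k$ by the larger subgraph of $t_k+\e_k(\varphi-\varphi(x_k))$. In the limit we obtain $\mathrm{p.v.}\int_{B_r(x)}(\varphi(y)-\varphi(x))K(x-y)\,dy$.
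\item In the rest of a large ball $B_T$ we pass to the limit using \eqref{trap} and the weak convergence to $\bar v$.
\item Outside $B_T$ we have $|K(X_k-Y)-K(Y)|\le C|Y|^{-N-1-s}$, while $|(E_k\triangle P)\cap B_\rho|\le C\e_k\rho^{N+\alpha}$ for $\rho\ge1$. So this part equals
$$\frac1{\e_k}\int_{\{|Y|>T\}}(\chi_{E_k}-\chi_P)K(Y)\,dY+O(T^{\alpha-1-s}).$$
\end{itemize}
Letting $k\to\infty$ and then $T\to\infty$, we get \eqref{visc}. The opposite inequality holds when $\varphi$ touches $v^-$ from below at a point with $x_n>0$ or $v^-(x)<0$. Both kinds of touching points exist, so $c_*$ is finite.

\emph{Step 3: continuity.} Let $z\in\R^n$ satisfy $z_n>0$ or $v^+(z)>0$, and let $\lambda<v^+(z)$. We claim that $\{\bar v\le\lambda\}$ has density zero at $z$.

Fix $\tau>0$, and let $x_r$ maximize $v^+-\tau r^{-2}|\cdot-z|^2$ on $\overline{B_r(z)}$. Then $v^+(x_r)\ge v^+(z)$. By upper semicontinuity, $|x_r-z|=o(r)$ as $r\searrow0$, and $\bar v\le v^+(x_r)+o(1)$ in $B_{\sqrt r}(z)$. We use \eqref{visc} in $B_{r/2}(x_r)$ and multiply by $r^{1+s}$. This gives
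$$\big(v^+(z)-\lambda\big)\,r^{-n}\,\big|\{\bar v\le\lambda\}\cap\big(B_{2r}(z)\setminus B_r(z)\big)\big|\le C\tau+o(1).$$
Since $\tau$ is arbitrary, the claim follows. The symmetric statement holds for $v^-$.

If $z_n>0$, the two statements exclude $v^-(z)<\lambda<v^+(z)$. If $z_n=0$, they exclude $v^+(z)>0$ and $v^-(z)<0$, because $\bar v=0$ in $\{x_n<0\}$. Hence $v:=v^+=v^-$ is continuous, vanishes in $\{x_n\le0\}$, and is not identically zero.

\emph{Step 4: conclusion.} Let $v_R:=v\,\zeta(\cdot/R)$, where $\zeta$ is smooth, equals $1$ on $B_2$ and vanishes outside $B_3$. By Step~2, $(-\Delta)^\sigma v_R=f_R$ in $B_R\cap\{x_n>0\}$, where, up to a normalizing constant,
$$f_R(x)=c_*-\int_{\{|y|>1\}}v_R(y)K(y)\,dy+\int_{\R^n}(v-v_R)(y)\big[K(x-y)-K(y)\big]\,dy.$$
By \eqref{grow}, $|f_R|+R|\nabla f_R|\le CR^{\alpha-s}$ in $B_R$ for $R\ge1$.

We use the boundary Schauder estimate of \cite[Theorem~1.4]{AR}. If $\beta\in(\sigma,1)$, $(-\Delta)^\sigma u=f$ in $B_1\cap\{x_n>0\}$, and $u=0$ in $B_1\cap\{x_n\le0\}$, then
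$$\|u/x_n^\sigma\|_{C^\beta(B_{1/2}\cap\{x_n>0\})}\le C\big(\|f\|_{C^{\beta-\sigma}(B_1\cap\{x_n>0\})}+\|u\|_{L^\infty(\R^n)}\big).$$
Since $\alpha<\sigma$, we can choose $\beta>1+\alpha-\sigma$. Applying the estimate to $R^{-1-\alpha}v_R(R\,\cdot)$, we find
$$[v/x_n^\sigma]_{C^\beta(B_{R/2}\cap\{x_n>0\})}\le CR^{1+\alpha-\sigma-\beta}\to0\qquad\text{as }R\to\infty.$$
Thus $v=a\,(x_n)_+^\sigma$ for some $a\in\R$. But $|v(x)|\le4|x|$ near the origin, by \eqref{grow}, and $\sigma<1$. So $a=0$, which contradicts Step~3.
\end{proof}

\section{Proofs of Theorems~\ref{MAIN} and~\ref{PART}}\label{S5}

By Corollary~\ref{OPEN}(b) and Lemma~\ref{RATE}, a point of $\Gamma$ is regular if and only if one of (i), (ii), (iii) holds there. The three cases exclude each other, since they produce different blow-ups.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
By Lemma~\ref{COMP}, $E$ has at $X_0$ a blow-up in $\M_3(\theta)$. It is planar by Theorem~\ref{BERN}. So $X_0$ is regular, by \eqref{plreg}.
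\end{proof}

\begin{proof}[Proof of Theorem~\ref{PART}]
Write $\mathcal S(E)$ for the set of points of the edge that are not regular. We first observe that, along a flattening sequence,
\begin{equation}\label{usc}
E_k\to F,\quad X_k\in\mathcal S(E_k),\quad X_k\to X\qquad\text{imply}\qquad X\in\mathcal S(F).
\end{equation}
Indeed, suppose that $X$ is regular for $F$. Then suitable rescalings of a subsequence of $E_k$ about $X_k$ form a flattening sequence converging to $P$ or $W_\pm$. This contradicts Corollary~\ref{OPEN}(a). The same argument shows that $\mathcal S(E)$ is closed in $\Gamma$.

We now apply Federer's dimension reduction, as in \cite[Chapter~11]{Giu} and \cite[Section~10]{CRS}. Let $d>0$, and let $\mathcal S'$ be either $\mathcal S(E)$ or its closed subset on which \eqref{ang} holds. Suppose that $\mathcal H^d(\mathcal S')>0$.

We blow up at a point where $\mathcal S'$ has positive upper $\mathcal H^d_\infty$-density. By \eqref{usc}, we obtain $F\in\M_N(\theta)$ with $\mathcal H^d(\mathcal S(F))>0$, where $\theta$ is the angle at that point. Repeating this step and using (F4), we may assume that $F$ is a cone.

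Suppose that $F$ is invariant under the translations of a $j$-dimensional subspace of the edge, with $j<d$. Then $\mathcal S(F)$ has a point of positive upper density outside this subspace. A blow-up at that point is again a cone whose set of nonregular points has positive $\mathcal H^d$-measure. It is invariant in $j+1$ directions of the edge, since $F$ is a cone. After finitely many steps we reach $j\ge d$.

If $d>N-3$, the resulting cone is planar. If $d>N-4$ and \eqref{ang} holds, it has the form $\R^{N-3}\times F'$ after a rotation of the edge, with $F'\in\M_3(\theta)$ by \eqref{prod}. It is then planar by Theorem~\ref{BERN}. In both cases all the points of its edge are regular, by Lemma~\ref{2D}, and we have reached a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{NUM}}\label{APP}

Fix $X\in\overline H$ with $|X|=1$. Let
$$\ell(\rho):=1-\rho^{-\gamma},\qquad f(Y):=\frac{\ell(|Y|)_+^2}{|X-Y|^{N+s}},\qquad\phi(D):=\frac{\ell(1+D)^2}{D^{N+s}}.$$
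By the concavity of $\ell$, the function $\phi$ decreases from $+\infty$ to $0$. Moreover, $f(Y)\le\phi(|X-Y|)$. If $N=2$, this gives
$$I_\gamma\le2\gamma^2\int_0^\infty\log^2(1+D)\,D^{-2-s}\,dD,$$
which proves the first claim.

Let now $N=3$. Since $\ell/\gamma$ decreases in $\gamma$, we have $I_{\gamma'}\le(\gamma'/\gamma)^2I_\gamma$ for $\gamma'>\gamma$. So it suffices to prove the strict inequality for $\gamma=\frac{1-s}2$.

\emph{Step 1: the superlevel sets of $f$.} We claim that the part in $\{y_2>0\}$ of the vertical projection of $\{f>\phi(D)\}$ has area at most
$$A(D):=\frac{25\pi}{36}D^2\quad\text{if }D\le1,\qquad A(D):=\frac\pi2D^2+2D\quad\text{if }D>1.$$
The superlevel set lies in $B_D(X)$, and $x_2\le1$. This proves the claim for $D>1$.

Let $D\le1$ and $\rho:=1+D$, and suppose that $f(Y)>\phi(D)$. Set $d:=|X-Y|$, so that $d<D$ and $1<|Y|<\rho$. Since $3+s\le4$ and $\ell(|Y|)$ is a concave function of $|Y|^2$,
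$$\frac{d^2}{D^2}\le\frac{\ell(|Y|)}{\ell(\rho)}\le1-\frac{\gamma\,(\rho^2-|Y|^2)}{2\rho^2(\rho^\gamma-1)}.$$
Using $\gamma\le\frac12$ and $\rho\le2$, we have
$$\frac{\gamma D^2}{2\rho^2(\rho^\gamma-1)}\ge\frac{D(\sqrt\rho+1)}{4\rho^2}\ge\frac D{6+D}=\frac a{1+a},\qquad\text{where }a:=\frac D6.$$
Consequently,
$$|Y-(1+a)X|^2=(1+a)d^2-a|Y|^2+a(1+a)\le(1+a)D^2-a\rho^2+a(1+a)=(D-a)^2.$$
So the superlevel set lies in a ball of radius $5D/6$, and the claim is proved. By the layer cake formula and an integration by parts,
$$I_\gamma\le\int_0^\infty A\,(-\phi')\,dD=\int_0^\infty\phi\,dA,$$
where the measure $dA$ includes the jump at $D=1$.

\emph{Step 2: comparison with $s=0$.} Let $z:=\sqrt{1+D}$ and $\xi:=D/z=z-z^{-1}$. Let $\phi_0(D):=(1-z^{-1})^2D^{-3}$. We have
$$\ell(\rho)=2\rho^{-\gamma/2}\sinh\Big(\frac\gamma2\log\rho\Big)\le2\gamma\,\rho^{s/4}\,(1-\rho^{-1/2}),$$
and therefore $\phi\le(1-s)^2\,\xi^{-s}\,\phi_0$. Also,
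\begin{equation}\label{dxi}
D\phi_0\,dD=\frac{2\,dz}{z(1+z)^2}\le\frac{d\xi}{(1+z)^2}.
\end{equation}
Integrating by partial fractions, we find
\begin{align*}
\int_1^\infty D\phi_0\,dD&=2\log\big(1+2^{-1/2}\big)-2\big(\sqrt2-1\big)\in(0.241,\,0.242),\\
\int_0^1D\phi_0\,dD&=2\log2-1-\int_1^\infty D\phi_0\,dD<0.146,\\
\int_1^\infty\phi_0\,dD&=\log2+\frac{\sqrt2}2-\frac32\log\big(1+\sqrt2\big)<0.079.
\end{align*}
Moreover, $\phi_0(1)<0.086$. Let $Q(D):=\int_0^D\phi_0\,dA$. Then
$$Q(1^+)<\frac{25\pi}{18}\cdot0.146+\Big(2-\frac{7\pi}{36}\Big)\cdot0.086<0.76,\qquad Q(\infty)<0.76+0.242\,\pi+0.158<1.7.$$
By \eqref{dxi}, $dQ\le\frac{25\pi}{72}\,d\xi$ for $D<1$ and $dQ\le\frac{\pi+2}5\,d\xi$ for $D>1$. Both constants are less than $1.1$, and $0.76<1.1\,\xi(1)$. Hence $Q\le\min\{1.1\,\xi,\,1.7\}$, and
$$I_\gamma\le(1-s)^2\,s\int_0^\infty\min\{1.1\,\xi,\,1.7\}\,\xi^{-1-s}\,d\xi=1.7\,(1-s)\Big(\frac{11}{17}\Big)^s.$$

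\emph{Step 3: the constant $g$.} The function $g=\frac1{1+s}\int_\R(1+z^2)^{-\frac{3+s}2}dz$ is log-convex in $s$. At $s=0$ it equals $2$, and its logarithmic derivative equals $\log2-2$. Thus $g\ge2\,(2e^{-2})^s$. Since $\frac{11}{34}e^2<2.4$ and $(1-s)\,2.4^s\le1$, we conclude that
$$\frac{I_\gamma}g\le0.85\,(1-s)\,2.4^s<\min\Big\{\frac{\sqrt3}2,\ \frac94(1-s)\Big\}.\qed$$

\end{document}
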